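\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\AND{\quad\text{and}\quad}
\newcommand\bd{\partial}
\newcommand\CC{\mathcal C}
\newcommand\Ex{\mathsf{E}}
\newcommand\FF{\mathcal F}
\newcommand\Ga{\mathcal G}
\newcommand\gb{\mathbf{g}}
\newcommand\id{\text{\sl id}}
\newcommand\N{\mathbb N}
\newcommand\one{\mathbf 1}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\R{\mathbb R}
\newcommand\supp{\operatorname{\sf supp}}
\newcommand\T{\mathbb T}
\newcommand\uf{\mathfrak{u}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\Z{\mathbb Z}
\newcommand\Zr{{\mathcal Z}_r}

\numberwithin{equation}{section}

\newtheoremstyle{mythm}
  {9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}

\begin{document}
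\title[Lamplighter random walks on trees, without entropy]
{The Poisson boundary of lamplighter \\ random walks on trees, without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a group with a homogeneous tree of degree at least $3$ as a
Cayley graph. Karlsson and Woess showed that the Poisson boundary of a random
walk with finite first moment on the lamplighter group $\Zr \wr \Ga$ consists
of the limit end of the lamplighter together with the final configuration of
the lamps. We give a short proof that uses neither entropy nor the strip
criterion. The limit point determines a ray in the group, and the trajectory
comes close to most points of that ray. The pigeonhole principle and martingale
convergence then yield the theorem. The proof needs a first moment only for the
distance at which the lamplighter acts, and so it also covers some laws of
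infinite entropy.
\end{abstract}

\maketitle
\baselineskip 15pt

\section{Introduction}\label{intro}

Consider the tree $\T = \T_q$ in which every vertex has $q+1 \ge 3$
neighbours. Each vertex carries a lamp with states in $\Zr = \Z/r\Z$, where $0$
means ``off''. A lamplighter wanders through the tree and alters finitely many
lamps at each step. His situation at a given time is a pair $(\eta,x)$, where
$x \in \T$ is his position and $\eta$ belongs to the group $\CC$ of finitely
supported configurations $\T \to \Zr$.

Suppose that $\T$ is a Cayley graph of a group $\Ga$, whose elements we
identify with the vertices and whose identity is the root $o$. Then these pairs
form the \emph{lamplighter group} $\Gamma = \Zr \wr \Ga$, with identity
$\id = (0,o)$ and product
\begin{equation}\label{eq:product}
(\eta,x)(\eta',x') = (\eta + T_x\eta', xx')\,, \quad\text{where}\quad
T_x\eta'(y) = \eta'(x^{-1}y)\,.
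\end{equation}
Its word metric counts moves to a neighbouring vertex and changes of the lamp
at the current position. A probability measure $\mu$ on $\Gamma$ has
\emph{finite first moment} if the distance from $\id$ is $\mu$-integrable. The
random walk with law $\mu$ is
$$
Z_n = (Y_n,X_n) = \gb_1 \cdots \gb_n\,, \qquad Z_0 = \id\,,
$$
where the increments $\gb_n$ are independent with distribution $\mu$.

{\sc Karlsson and Woess~\cite{KW}} proved the following. Assume that $\mu$ has
finite first moment and that $\supp(\mu)$ generates $\Gamma$ as a group. Then
$X_n$ converges to an end $X_\infty$ of the tree, $Y_n$ converges to a
configuration $Y_\infty$, and the space $\Pi$ of such limit pairs, with the
distribution of $Z_\infty = (Y_\infty,X_\infty)$, is the \emph{Poisson
boundary} of the random walk. Their proof introduces the reflected random walk,
uses that the limit ends of both walks have no atoms, and constructs an
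equivariant strip between the two limits. It concludes with the strip criterion
of {\sc Kaimanovich~\cite{Kai2}}, which in turn rests on the entropy theory of
conditional random walks.

The aim of this note is a direct proof. Let the lamplighter go straight to the
end $X_\infty$, leaving the configuration $Y_\infty$ behind him. This describes
a \emph{ray} in $\Gamma$ that depends only on $Z_\infty$. A count shows that
the random trajectory passes within a fixed distance of most points of the ray.
There is then so little room that, among sufficiently many trajectories with
the same limit, two must meet infinitely often. Hence, once $Z_\infty$ is
given, the limit of a bounded harmonic function along the trajectory has only
finitely many possible values. A zero-one law reduces their number to one.

Besides basic probability, including the ergodic theorem and martingale
convergence, the only result that we quote in the proof is Kesten's theorem on
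non-amenable groups. Convergence to $\Pi$ is proved in \S\ref{convergence}, and
the Poisson boundary is identified in \S\ref{Poisson}. The further results of
\cite{KW}, on bounded range, on atoms and on the Dirichlet problem, are neither
used nor treated here.

We end this introduction with the related work and our debts to it. The study
of boundaries of lamplighter groups begins with {\sc Kaimanovich and
Vershik~\cite{KaVe}}. The method of \cite{KW} was carried over to other base
groups by {\sc Sava~\cite{Sa}}. Later identifications are due to {\sc
Erschler~\cite{Er}}, {\sc Lyons and Peres~\cite{LP}} and {\sc Frisch and
Silva~\cite{FS}}. The last of these treats all laws of finite entropy for which
the lamps stabilize, and it contains the theorem of \cite{KW} once the Poisson
boundary of the base is known. All of these identifications rely on the
conditional entropy criterion of \cite{Kai2}.

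Our ray is one half of the strip of \cite{KW}, with all lamps off at the
opposite end. Truncated limit configurations also serve as guesses for the
position of the walk in \cite{Er} and \cite{LP}, and approximation by a
sequence that depends only on the limit point is the idea of the ray criterion
of \cite{Kai2}. The closest entropy-free argument known to us is the trunk
criterion of {\sc Erschler and Kaimanovich~\cite[Prop.~3.8]{EK}}, where the
trajectory has to visit all but finitely many points of such a sequence. Our
zero-one law is a relative form of the familiar principle that a Poisson
boundary with enough homogeneity is either trivial or non-atomic; compare {\sc
Kaimanovich~\cite{Kai1}}. The arguments of \S\ref{convergence} are standard.
What we believe to be new is the counting argument of \S\ref{Poisson} and its
use, together with the zero-one law, in place of entropy.

\section{Convergence to the geometric boundary}\label{convergence}

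Write $d$ for the graph metric of $\T$ and $|x| = d(o,x)$. An \emph{end}
$\uf \in \bd\T$ is given by a geodesic ray $o = u_0, u_1, u_2, \dots$. For
$w, z \in \wh\T = \T \cup \bd\T$, let $(w|z)$ be the number of edges shared by
the geodesics from $o$ to $w$ and to $z$. For vertices $x,y,z$ one has
\begin{equation}\label{eq:tree}
(x|y) \ge |x| - d(x,y) \AND (x|z) \ge \min\{(x|y),(y|z)\}\,.
\end{equation}
The space $\wh\T$ is compact and metrizable, and $w_n \to \uf \in \bd\T$ if and
only if $(w_n|\uf) \to \infty$. For $k \ge 1$, put
$$
H_k(\uf) = \{ y \in \T : (y|\uf) < k \}\,.
$$
This is the component of $o$ in $\T \setminus \{u_k\}$. The \emph{geometric
boundary} of \cite{KW} is
$$
\Pi = \bigl\{ (\zeta,\uf) \in \Zr^{\T} \times \bd\T :
\supp(\zeta) \cap H_k(\uf) \text{ is finite for every } k \bigr\}\,.
$$
In other words, the lit lamps may accumulate only at $\uf$. The set $\Pi$ is a
Borel subset of the compact space $\Zr^{\T} \times \wh\T$, which also contains
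$\Gamma$. Formula \eqref{eq:product} defines an action of $\Gamma$ by
homeomorphisms on that space, and this action preserves $\Pi$.

We define the \emph{reach} of $g = (\eta,x) \in \Gamma$ as
$$
R(g) = \max\bigl\{ |y| : y \in \{x\} \cup \supp(\eta) \bigr\}\,.
$$
Let $\wt\mu$ be the projection of $\mu$ to $\Ga$, that is, the law of the
random walk $(X_n)$. Our hypothesis will be that
\begin{equation}\label{eq:hyp}
\supp(\wt\mu) \text{ generates the group } \Ga \AND
\sum_{g \in \Gamma} R(g)\,\mu(g) < \infty\,.
\end{equation}
To produce $g$ from $\id$, the lamplighter has to visit $x$ and all of
$\supp(\eta)$, so $R(g)$ is at most the word length of $g$. Therefore
\eqref{eq:hyp} holds whenever $\mu$ has finite first moment and $\supp(\mu)$
generates $\Gamma$.

The increments $\gb_n$ are taken to be the coordinates on
$(\Omega,\Prob) = (\Gamma^{\N},\mu^{\N})$. We write
$\FF_n = \sigma(\gb_1,\dots,\gb_n)$, and $\theta$ for the shift on $\Omega$,
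which preserves $\Prob$ and is ergodic. Put $R_n = R(\gb_n)$ and
$$
B_n = \{ y \in \T : d(y,X_n) \le R_{n+1} \}\,, \qquad n \ge 0\,.
$$
The step from $Z_n$ to $Z_{n+1}$ takes place inside this ball: $B_n$ contains
$X_n$, $X_{n+1}$ and $\supp(Y_{n+1} - Y_n)$.

The theorem of {\sc Kesten~\cite{Ke}} states that if the support of a
symmetric probability measure generates a countable non-amenable group, then
convolution with that measure has norm $<1$ on $\ell^2$ of the group. It
applies to $\Ga$, since $q \ge 2$, and has the following well-known consequence
(compare {\sc Guivarc'h~\cite{Gu}}).

\begin{lem}\label{lem:speed}
Under \eqref{eq:hyp} there is a constant $c > 0$ such that, almost surely,
$|X_n| \ge 2cn$ for all large $n$.
\end{lem}

\begin{proof}
Let $S_n$ be the number of heads in $n$ tosses of a fair coin, independent of
the walk. Then $(X_{S_n})$ is the random walk with law
$\sigma = (\delta_o + \wt\mu)/2$. Let $Q$ be its transition operator on
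$\ell^2(\Ga)$. The operator $Q^*Q$ is convolution with a symmetric probability
measure whose support contains $\supp(\wt\mu)$, because $\sigma(o) > 0$. By
Kesten's theorem, $\|Q\| < 1$. A ball of radius $t$ has at most $3q^t$
vertices, so the probability that $|X_{S_n}| \le 2cn$ is at most
$3q^{2cn}\|Q\|^n$. This is summable for small $c > 0$. Hence, almost surely,
$|X_{S_n}| > 2cn \ge 2cS_n$ for large $n$, and $S_n$ runs through all
non-negative integers.
\end{proof}

\begin{thm}\label{thm:conv}
Under \eqref{eq:hyp}, $Z_n$ converges almost surely to a random point
$Z_\infty = (Y_\infty,X_\infty)$ of $\Pi$. Moreover, almost surely,
\begin{equation}\label{eq:linear}
(X_n|X_\infty) \ge cn \quad\text{for all large } n\,.
\end{equation}
\end{thm}

\begin{proof}
As $\Ex R_1 < \infty$, the Borel--Cantelli lemma gives $R_{n+1} \le cn$ for
large $n$. By Lemma \ref{lem:speed} and \eqref{eq:tree}, for large $n$,
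$$
(y|X_n) \ge cn \quad\text{for all } y \in B_n\,,
\quad\text{and in particular}\quad (X_{n+1}|X_n) \ge cn\,.
$$
The second inequality of \eqref{eq:tree} now yields $(y|X_m) \ge cn$ for all
$m \ge n$ and $y \in B_n$. Thus $X_m$ converges to an end $X_\infty$, and
$(y|X_\infty) \ge cn$ for all $y \in B_n$. This includes \eqref{eq:linear}. It
also shows that each $H_k(X_\infty)$ meets only finitely many of the balls
$B_n$. So the restriction of $Y_n$ to $H_k(X_\infty)$ is eventually constant,
and its final value has finite support.
\end{proof}

Since $\Gamma$ acts continuously, we have almost surely
\begin{equation}\label{eq:shift}
Z_\infty = Z_n\,(Z_\infty \circ \theta^n) \quad\text{for all } n\,.
\end{equation}

\section{The Poisson boundary}\label{Poisson}

Let $\nu$ be the distribution of $Z_\infty$. A function $h : \Gamma \to \R$ is
\emph{harmonic} if $h(g) = \sum_{g'} h(gg')\,\mu(g')$ for all $g$. If $h$ is
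also bounded, then $h(gZ_n)$ is a bounded martingale for each $g$, and
converges almost surely.

The Poisson boundary is the quotient of the space of trajectories by the
$\sigma$-algebra of events that are invariant under the time shift
$(Z_n) \mapsto (Z_{n+1})$. Equivalently, it is the maximal boundary of the
random walk; see \cite{KaVe}, \cite{Kai2}. The limit $Z_\infty$ is measurable
with respect to this $\sigma$-algebra. Conversely, the probability $h(g)$ of an
invariant event for the walk started at $g$ is a bounded harmonic function, and
$h(Z_n)$ tends almost surely to the indicator of the event. So $(\Pi,\nu)$ is
the Poisson boundary provided that, for every bounded harmonic $h$,
\begin{equation}\label{eq:goal}
\lim_{n \to \infty} h(Z_n) \quad
\text{is almost surely a Borel function of } Z_\infty\,.
\end{equation}

We first give a sufficient condition for this. Let $V = \{Z_n : n \ge 0\}$ be
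the random set of points visited by the walk. The \emph{lower density} of a set
$K \subset \N$ is $\liminf_N |K \cap [1,N]|/N$.

\begin{pro}\label{pro:crit}
Suppose that each $\beta \in \Pi$ is assigned a sequence
$s_1(\beta), s_2(\beta), \dots$ of distinct elements of $\Gamma$. Suppose also
that there are a finite set $A \subset \Gamma$ and $\delta > 0$ such that,
almost surely,
$$
\{ k : s_k(Z_\infty) \in VA \} \quad\text{has lower density at least } \delta\,.
$$
Then $(\Pi,\nu)$ is the Poisson boundary.
\end{pro}

\begin{proof}
Let $h$ be harmonic with $|h| \le 1$. We record the limits of all its
translates in one random element $W$ of $[-1,1]^\Gamma$, namely
$$
W(g) = \lim_{n \to \infty} h(gZ_n)\,, \qquad g \in \Gamma\,.
$$
If $\Gamma$ acts on $[-1,1]^\Gamma$ by $(zw)(g) = w(gz)$, then almost surely
\begin{equation}\label{eq:Wshift}
W = Z_n\,(W \circ \theta^n) \quad\text{for all } n\,.
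\end{equation}
Let $\Prob^\beta$ be the regular conditional distribution of $\Prob$ given
$Z_\infty = \beta$, and let $\kappa_\beta$ be the distribution of $W$ under
$\Prob^\beta$. To obtain \eqref{eq:goal}, we show that $\kappa_\beta$ is a
point mass for $\nu$-almost every $\beta$.

\smallskip
\emph{Step 1: $\kappa_\beta$ has finite support.} Let $\Omega_0$ be a Borel
set of probability $1$ on which $Z_\infty$ and $W$ exist and the density bound
holds. Take $\omega_1, \dots, \omega_p \in \Omega_0$ with the same limit
$\beta$ and pairwise different values of $W$, and put $V_i = V(\omega_i)$. For
$i \ne j$ the set $V_i \cap V_j$ is finite, since otherwise $W(\omega_i)$ and
$W(\omega_j)$ would be limits along a common subsequence. Hence, for all large
$k$, each of the points $s_k(\beta)a^{-1}$, $a \in A$, lies in at most one
$V_i$. So $s_k(\beta)$ lies in at most $|A|$ of the sets $V_iA$. Averaging over
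$k$ gives $p\,\delta \le |A|$.

Thus $W$ takes at most $|A|/\delta$ values on
$\Omega_0 \cap \{Z_\infty = \beta\}$, a set which carries $\Prob^\beta$ for
almost every $\beta$.

\smallskip
\emph{Step 2: $\kappa_\beta$ is a point mass.} Let
$\chi(\beta) = \sum_w \kappa_\beta(\{w\})^2$ be the probability that two
independent samples from $\kappa_\beta$ coincide. The pair
$(Z_\infty,W) \circ \theta^n$ is independent of $\FF_n$ and is distributed like
$(Z_\infty,W)$. By \eqref{eq:shift}, conditioning on $\FF_n$ and $Z_\infty$ is
the same as conditioning on $\FF_n$ and $Z_\infty \circ \theta^n$. By
\eqref{eq:Wshift}, the resulting conditional distribution of $W$ is the
translate of $\kappa_{Z_\infty \circ \theta^n}$ by $Z_n$. Translation does not
change the masses of atoms. Therefore, for almost every $\beta$,
$$
\chi(Z_\infty \circ \theta^n) =
\sum_{w \in \supp(\kappa_\beta)} \Prob^\beta[\,W = w \mid \FF_n\,]^2
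\qquad \Prob^\beta\text{-almost surely.}
$$
The sum is finite by Step 1, and its terms tend to $\one_{\{W = w\}}$ by
martingale convergence. So $\chi(Z_\infty \circ \theta^n) \to 1$ almost surely.
But these random variables take values in $[0,1]$ and all have expectation
$\int \chi \,d\nu$. Hence $\chi = 1$ almost everywhere, as required.
\end{proof}

\begin{thm}\label{thm:Poisson}
If $\mu$ satisfies \eqref{eq:hyp}, then $(\Pi,\nu)$ is the Poisson boundary of
the random walk with law $\mu$ on $\Gamma = \Zr \wr \Ga$. In particular, this
is so whenever $\mu$ has finite first moment and $\supp(\mu)$ generates
$\Gamma$ as a group.
\end{thm}

\begin{proof}
We verify the hypothesis of Proposition \ref{pro:crit} for the \emph{ray} of
$\beta = (\zeta,\uf) \in \Pi$, defined by
$$
s_k(\beta) = \bigl( \zeta\,\one_{H_k(\uf)}\,,\, u_k \bigr)\,, \qquad k \ge 1\,.
$$
These points belong to $\Gamma$ by the definition of $\Pi$, they are distinct,
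and they are Borel functions of $\beta$.

\smallskip
\emph{Step 1: rays from different starting points merge.} Let $g = (\eta,x)$.
We claim that
\begin{equation}\label{eq:merge}
\{x\} \cup \supp(\eta) \subset H_k(\uf) \quad\Longrightarrow\quad
s_k(\beta) = g\,s_j(g^{-1}\beta)\,, \quad\text{where } j = d(x,u_k)\,.
\end{equation}
Indeed, write $g^{-1}\beta = (\zeta',\uf')$, so that
$T_x\zeta' = \zeta - \eta$ and $x\uf' = \uf$. The geodesic from $x$ to $\uf$
reaches $u_k$ after $j \ge 1$ steps, and $H_k(\uf)$ is the component of $x$ in
$\T \setminus \{u_k\}$. This means that $xu'_j = u_k$ and
$xH_j(\uf') = H_k(\uf)$. Consequently
$$
g\,s_j(g^{-1}\beta) =
\bigl( \eta + (\zeta - \eta)\,\one_{H_k(\uf)}\,,\, u_k \bigr) = s_k(\beta)\,.
$$

\smallskip
\emph{Step 2: covering the ray.} Consider the random finite set
$$
D = \{ s_j(Z_\infty) : 1 \le j \le R_1 \}\,,
$$
which has $R_1$ elements. We claim that almost surely, for all large $k$,
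\begin{equation}\label{eq:cover}
s_k(Z_\infty) \in Z_n\,(D \circ \theta^n) \quad\text{for some } n < k/c\,.
\end{equation}
Write $\uf = X_\infty$. The balls $B_0, B_1, \dots$ are connected, the first
contains $o$, and each meets the next. So as long as none of
$B_0, \dots, B_{n-1}$ contains $u_k$, they all lie in $H_k(\uf)$, and then
$\{X_n\} \cup \supp(Y_n) \subset H_k(\uf)$. Since $X_n$ eventually leaves
$H_k(\uf)$, there is a first $n$ with $u_k \in B_n$. For this $n$ we may apply
\eqref{eq:merge} to $g = Z_n$. Together with \eqref{eq:shift}, it gives
$$
s_k(Z_\infty) = Z_n\,s_j(Z_\infty \circ \theta^n)\,, \quad\text{where}\quad
1 \le j = d(X_n,u_k) \le R_{n+1} = R_1 \circ \theta^n\,.
$$
Furthermore $(X_n|\uf) < k$, so \eqref{eq:linear} forces $n < k/c$ once $k$ is
large. This proves \eqref{eq:cover}.

\smallskip
\emph{Step 3: counting.} Let $0 < \varepsilon < 1$. Since
$\Ex|D| = \Ex R_1 < \infty$, dominated convergence provides a finite set
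$A \subset \Gamma$ with $\Ex|D \setminus A| \le c\,\varepsilon$. If $k$ is
large and $s_k(Z_\infty) \notin VA$, then by \eqref{eq:cover} the point
$s_k(Z_\infty)$ lies in $Z_n\bigl((D \circ \theta^n) \setminus A\bigr)$ for
some $n < k/c$. As these points are distinct, the ergodic theorem yields,
almost surely,
\begin{equation}\label{eq:count}
\bigl|\{ k \le N : s_k(Z_\infty) \notin VA \}\bigr|
\le O(1) + \sum_{n < N/c} |D \setminus A| \circ \theta^n
\le \varepsilon N + o(N)\,.
\end{equation}
So Proposition \ref{pro:crit} applies with $\delta = 1 - \varepsilon$.
\end{proof}

\section{Final remarks}\label{sec:remarks}

Hypothesis \eqref{eq:hyp} does not imply finite entropy. For example, choose
$m \ge 1$ with probability proportional to $m^{-3}$, then $\eta$ uniformly among
the configurations supported in the ball of radius $m$ around $o$, and $x$
uniformly in the ball of radius $1$. The law of $(\eta,x)$ satisfies
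\eqref{eq:hyp}. For $r \ge 2$ its entropy is infinite, being at least a
positive multiple of $\sum_m m^{-3}q^m$. Theorem \ref{thm:Poisson} applies to
this law, whereas the theorems of \cite{KW}, \cite{LP} and \cite{FS} do not.
Some restriction on $\mu$ is necessary: {\sc Chawla and Frisch~\cite{CF}} have
found random walks on free groups whose Poisson boundary is larger than the
space of ends.

\medskip

We have used neither the finiteness nor the commutativity of $\Zr$. With
$\eta^{-1}\zeta$ in place of $\zeta - \eta$, the same proof works for any
countable group of lamp states; the ambient space of $\Pi$ is then Polish
rather than compact. For the trivial group, it identifies $\bd\T$ as the
Poisson boundary of $\Ga$ under a first moment condition, a case contained in
\cite{Kai2}.

\medskip

When $\supp(\mu)$ generates $\Gamma$ as a semigroup, one can even dispense with
Proposition \ref{pro:crit}, and the function in \eqref{eq:goal} becomes
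explicit:
\begin{equation}\label{eq:fatou}
\lim_{n \to \infty} h(Z_n) =
\lim_{N \to \infty} \frac1N \sum_{k=1}^N h\bigl(s_k(Z_\infty)\bigr)
\quad\text{almost surely.}
\end{equation}
To see this, let $a \in \Gamma$ and choose $m$ with $\Prob[Z_m = a] > 0$. By
orthogonality of martingale increments,
$$
\Prob[Z_m = a] \sum_n \Ex\bigl(h(Z_na) - h(Z_n)\bigr)^2
\le \sum_n \Ex\bigl(h(Z_{n+m}) - h(Z_n)\bigr)^2 \le m\,\|h\|_\infty^2\,.
$$
Thus, almost surely, $h(Z_na)$ has the same limit as $h(Z_n)$ for every $a$.
It follows that $h\bigl(s_k(Z_\infty)\bigr)$ tends to this limit along those
$k$ for which $s_k(Z_\infty) \in VA$. Since $\varepsilon$ in \eqref{eq:count}
is arbitrary, we obtain \eqref{eq:fatou}.

\end{document}
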